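\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\ad}{ad}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Ncal}{{\mathcal N}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\p}{\partial}
\newcommand{\x}{{x_0}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[A short proof of Karabegov's trace formula]
{A short proof of Karabegov's trace formula for an algebra of distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karabegov attached an algebra of formal distributions to each point of a pseudo-K\"ahler manifold carrying a star product with separation of variables, and expressed the traces of products in this algebra through cyclic Calabi functions. We exhibit a basis with an explicit multiplication table and obtain from it a short proof of both the existence of the algebra and the trace formula.
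\end{abstract}

\maketitle

\section{Introduction}

In deformation quantization the observables of a quantum system remain functions on the classical phase space $M$, and only their multiplication changes. It becomes a star product, that is, an associative product
\begin{equation}\label{E:star}
f \star g = fg + \sum_{r \geq 1} \nu^r C_r(f,g)
\end{equation}
on $C^\infty(M)[[\nu]]$ with unit $1$, where the $C_r$ are bidifferential operators and the skew part of $C_1$ gives the Poisson bracket (see \cite{BFFLS}).

On K\"ahler manifolds, Berezin's symbol calculus \cite{Ber} leads to star products with separation of variables. In that calculus a point of $M$ determines a coherent state, and the value of the symbol of an operator at the point is the trace of the operator against the projector onto this state. Dirac distributions thus correspond to operators, which can be multiplied. The trace of a product of $l$ such projectors is a cyclic $l$-point function of the kind studied in \cite{BS}.

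A formal star product comes with no Hilbert space. Nevertheless, Karabegov showed in \cite{Kar} that a star product with separation of variables on a pseudo-K\"ahler manifold induces an associative product $\bullet$ on the space $\Ncal$ of natural distributions supported at a point. His main result, \cite[Theorem 7.2]{Kar}, is the trace formula
\begin{equation}\label{E:trace}
\langle u_1 \bullet \ldots \bullet u_l, 1 \rangle = \langle (u_1 \otimes \ldots \otimes u_l) \circ \exp G^{(l)}, 1 \rangle, \qquad u_i \in \Ncal,
\end{equation}
where $G^{(l)}$ is the cyclic formal $l$-point Calabi function.

The only earlier proof that we know of is the one in \cite{Kar}. The product~$\bullet$ is transferred there from an auxiliary algebra $\calC$ by a mapping $\lambda$. The surjectivity of $\lambda$ comes from a symbol isomorphism for natural star products. Its kernel is found by means of the formal Berezin transform and the theory of formal oscillatory integrals from \cite{KS} and \cite{FOI}. Formula~(\ref{E:trace}) is then obtained by proving a uniqueness theorem for a system of differential equations on functionals and checking that both sides solve the system.

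In this paper we replace these three steps with one computation. Let $D$ be the potential normalized at the given point. The mapping $\lambda$ sends tensor products of star monomials in the first derivatives of $D$ to the distributions
\[
h \mapsto (\nu \p)^\alpha (\nu \bar\p)^\beta (e^D h) \big|_{z = \bar z = 0}.
\]
These distributions form a basis of $\Ncal$, which yields the image and the kernel of $\lambda$ at once. On this basis the two sides of (\ref{E:trace}) are the same product of $l$ derivatives of $e^D$. We use only the identities that define the classifying form of the star product and the inverse function theorem for formal power series. In particular, we need not know beforehand that the star product is natural. The same computation gives the whole distribution $u_1 \bullet \ldots \bullet u_l$ along with its trace.

The objects $\calC$, $\lambda$, and $\calH$ below are taken from \cite{Kar}, as is the easy check that $\calH$ is an ideal annihilated by $\lambda$, but no statement of that paper is assumed. The normalized potential is Calabi's diastasis \cite{Cal}. The idea of iterating the operators $e^{-\Phi} \circ \p_k \circ e^{\Phi}$, where $\Phi$ is a potential, was used by Karabegov in \cite[Sections 2 and 3]{Gam} and \cite[Section 6]{End} to show that the coefficients of the star product and those of $e^D$ form mutually inverse matrices. Sako and Umetsu \cite[Section 3]{SU} used the same star monomials and the Taylor coefficients of $e^D$ to construct matrix units in a twisted Fock algebra. Lemma \ref{L:key} is a two-sided form of these calculations. Our contribution is to use it to construct $(\Ncal, \bullet)$ and to prove (\ref{E:trace}).

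Section \ref{S:nat} explains how oscillatory exponents act on natural distributions. Section \ref{S:sep} introduces the Calabi functions and the star monomials. The image and the kernel of $\lambda$ are found in Section \ref{S:algc}, and the trace formula is proved in Section \ref{S:algd}.

\section{Natural distributions}\label{S:nat}

Let $\x$ be a point of a manifold and $x = (x^1, \ldots, x^n)$ be coordinates vanishing at $\x$. On a complex manifold we take $x = (z, \bar z)$. The jets at $\x$ of formal functions form the ring $\F = \C[[\nu, x]]$. Let $\I \subset \F$ be the ideal generated by $x^1, \ldots, x^n$. A sequence of power series is said to converge if each coefficient is eventually constant. Linearity is always understood over $\C[[\nu]]$.

Let $\U$ be the space of series $u = u_0 + \nu u_1 + \ldots$ of distributions supported at $\x$, with the $\nu$-adic topology. Such a series is called {\it natural} if $u_r$ has order at most $r$ for every $r$ or, equivalently, if
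\begin{equation}\label{E:nat}
\langle u, \I^k \rangle \subset \nu^k \C[[\nu]] \quad \mbox{for all } k \geq 0.
\end{equation}
The natural distributions form a closed submodule $\Ncal \subset \U$, which we equip with the induced topology.

We call a family $\{e_\gamma\}$ in a topological $\C[[\nu]]$-module a {\it basis} if the series $\sum c_\gamma e_\gamma$ converges for arbitrary $c_\gamma \in \C[[\nu]]$ and every element of the module has exactly one such expansion. Let $\delta$ be the Dirac distribution at $\x$. By the definition of $\Ncal$, the distributions
\[
\delta_\gamma := \delta \circ (\nu \p_x)^\gamma,
\]
where $\gamma$ runs over all multi-indices, form a basis of $\Ncal$.

By a {\it phase} we mean an element $\varphi \in \nu^{-1} \I^2$. Its exponent $e^\varphi$ is a well-defined element of the ring $\C((\nu))[[x]] \supset \F$. Identifying a function with the operator of multiplication by it, we set
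\begin{equation}\label{E:exp}
u \circ e^\varphi := \sum_{k \geq 0} \frac{1}{k!}\, u \circ \varphi^k, \qquad u \in \Ncal.
\end{equation}
For $u = \delta_\gamma$ this sum is finite and
\begin{equation}\label{E:deltaexp}
\langle \delta_\gamma \circ e^\varphi, h \rangle = (\nu \p_x)^\gamma (e^\varphi h) \big|_{x=0}.
\end{equation}

\begin{lemma}\label{L:exp}
For any phases $\varphi$ and $\psi$, the mapping $u \mapsto u \circ e^\varphi$ is a continuous linear automorphism of $\Ncal$, and $(u \circ e^\varphi) \circ e^\psi = u \circ e^{\varphi + \psi}$.
\end{lemma}
\begin{proof}
By (\ref{E:nat}), composition with a phase maps $\Ncal$ to $\nu \Ncal$. Hence the $k$-th term of (\ref{E:exp}) lies in $\nu^k \Ncal$, and the series converges in $\Ncal$. If $u \in \nu^{2r} \U$, this term is divisible both by $\nu^k$ and by $\nu^{2r-k}$, and therefore by $\nu^r$. This proves continuity. The composition rule follows from the binomial formula, and it shows that $u \mapsto u \circ e^{-\varphi}$ is the inverse mapping.
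\end{proof}

The tensor product of natural distributions is natural and is continuous in the factors. Multiplying the series (\ref{E:exp}), we get
\begin{equation}\label{E:tensor}
(u_1 \circ e^{\varphi}) \otimes \ldots \otimes (u_l \circ e^{\varphi}) = (u_1 \otimes \ldots \otimes u_l) \circ e^{\varphi(x_1) + \ldots + \varphi(x_l)}.
\end{equation}

\noindent {\it Remark.} In \cite{Kar} one writes $u = \delta \circ N$, where $N = \sum \nu^r N_r$ and $N_r$ is a differential operator of order at most $r$, and defines $u \circ e^\varphi$ as $e^{\varphi(\x)} \delta \circ \sum_k \frac{1}{k!} (-\ad \varphi)^k N$. A phase vanishes at $\x$, so $\delta \circ \varphi = 0$ and $\delta \circ (-\ad \varphi)^k N = u \circ \varphi^k$. Thus that definition agrees with (\ref{E:exp}).

\section{Star products with separation of variables}\label{S:sep}

Let $(M, \omega_{-1})$ be a pseudo-K\"ahler manifold of complex dimension $m$. A star product (\ref{E:star}) on $M$ has {\it separation of variables} (of the anti-Wick type) if
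\begin{equation}\label{E:sep}
a \star h = ah \quad \mbox{and} \quad h \star b = hb
\end{equation}
for all local functions $a, b, h$ with $a$ holomorphic and $b$ antiholomorphic. Such products are parametrized by their {\it classifying forms}, the formal closed $(1,1)$-forms $\omega = \nu^{-1} \omega_{-1} + \omega_0 + \nu \omega_1 + \ldots$ (see \cite{CMP1} and \cite[Section~2]{Gam}). To say that $\omega$ is the classifying form of $\star$ means that, whenever $\omega = i \p \bar\p \Phi$ on a chart with $\Phi = \nu^{-1} \Phi_{-1} + \Phi_0 + \ldots$, one has
\begin{equation}\label{E:class}
(\p_k \Phi) \star h = (\p_k \Phi) h + \p_k h \quad \mbox{and} \quad h \star (\bar\p_k \Phi) = (\bar\p_k \Phi) h + \bar\p_k h.
\end{equation}
Here $\p_k = \p / \p z^k$ and $\bar\p_k = \p / \p \bar z^k$.

From now on we fix such a product, a point $\x \in M$, and holomorphic coordinates vanishing at $\x$. Each Taylor coefficient of $f \star g$ at a given power of $\nu$ involves finitely many coefficients of $f$ and $g$. Therefore $\star$ induces a continuous product on $\F = \C[[\nu, z, \bar z]]$, and (\ref{E:sep}) holds for all $a \in \C[[\nu, z]]$ and $b \in \C[[\nu, \bar z]]$. We write $\Phi(z, \bar z) \in \nu^{-1} \F$ for the jet of a potential and set
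\[
D(z, \bar z) := \Phi(z, \bar z) - \Phi(z, 0) - \Phi(0, \bar z) + \Phi(0,0).
\]
Every monomial of $D$ contains both a holomorphic and an antiholomorphic variable, so $D$ is a phase. The coefficients $\kappa_{jk}$ of $\nu^{-1} z^j \bar z^k$ in $D$ form an invertible matrix, because $\omega_{-1}$ is nondegenerate.

The {\it cyclic formal $l$-point Calabi function} enters (\ref{E:trace}) only through its jet at $(\x, \ldots, \x) \in M^l$, which is
\[
G^{(l)} = \sum_{i=1}^l \big( \Phi(z_i, \bar z_{i+1}) - \Phi(z_i, \bar z_i) \big).
\]
Here $z_i, \bar z_i$ are the coordinates on the $i$-th factor and $\bar z_{l+1} = \bar z_1$. The purely holomorphic and purely antiholomorphic terms of $\Phi$ cancel in this sum. Hence $G^{(l)}$ is a phase on $M^l$ and
\begin{equation}\label{E:calabi}
G^{(l)} + \sum_{i=1}^l D(z_i, \bar z_i) = \sum_{i=1}^l D(z_i, \bar z_{i+1}).
\end{equation}

Consider the elements $p_k := \nu \p_k D$ and $q_k := \nu \bar\p_k D$ of $\F$ and, for multi-indices $\alpha$ and $\beta$, the star monomials
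\[
P_\alpha := p_1^{\star \alpha_1} \star \ldots \star p_m^{\star \alpha_m} \quad \mbox{and} \quad Q_\beta := q_1^{\star \beta_1} \star \ldots \star q_m^{\star \beta_m}.
\]

\begin{lemma}\label{L:key}
For every $h \in \F$,
\[
P_\alpha \star h \star Q_\beta = e^{-D} (\nu \p)^\alpha (\nu \bar\p)^\beta (e^D h).
\]
\end{lemma}
\begin{proof}
Since $p_k - \nu \p_k \Phi \in \C[[\nu, z]]$ and $q_k - \nu \bar\p_k \Phi \in \C[[\nu, \bar z]]$, formulas (\ref{E:sep}) and (\ref{E:class}) give
\begin{equation}\label{E:pq}
\begin{aligned}
p_k \star h &= (p_k + \nu \p_k) h = e^{-D} \nu \p_k (e^D h), \\
h \star q_k &= (q_k + \nu \bar\p_k) h = e^{-D} \nu \bar\p_k (e^D h).
\end{aligned}
\end{equation}
It remains to iterate these identities.
\end{proof}

\section{The algebra $\calC$}\label{S:algc}

Let $\calC = \C[[\nu, z, \bar z, w, \bar w]]$. For $f, g \in \F$ we write $f \otimes g$ for the element $f(z, \bar z) g(w, \bar w)$ of $\calC$. Following \cite{Kar}, we define a product $\ast$ on $\calC$ and a mapping $\lambda : \calC \to \U$ by
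\begin{align}
(f_1 \otimes g_1) \ast (f_2 \otimes g_2) &:= (g_1 \star f_2)(\x) \cdot (f_1 \otimes g_2), \label{E:ast} \\
\langle \lambda(f \otimes g), h \rangle &:= (g \star h \star f)(\x). \label{E:lambda}
\end{align}
Modulo any power of $\nu$, the values at $\x$ in these formulas involve finitely many Taylor coefficients of the arguments. Thus (\ref{E:ast}) and (\ref{E:lambda}) extend uniquely to a continuous bilinear product and a continuous linear mapping. Associativity of $\ast$ is immediate from (\ref{E:ast}).

Set $\delta_{\alpha\beta} := \delta \circ (\nu \p)^\alpha (\nu \bar\p)^\beta$. By Lemma \ref{L:exp}, the distributions
\[
E_{\alpha\beta} := \delta_{\alpha\beta} \circ e^D
\]
form a basis of $\Ncal$. Evaluating the identity of Lemma \ref{L:key} at $\x$ and using (\ref{E:deltaexp}), we obtain
\begin{equation}\label{E:basis}
\lambda(Q_\beta \otimes P_\alpha) = E_{\alpha\beta}.
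\end{equation}

Below, $(z)$, $(\nu, \bar z)$, and so on denote the ideals generated by the listed variables with respect to the commutative product of power series. Let $\calH := (\bar z, w) \subset \calC$.

\begin{proposition}\label{P:lambda}
The space $\calH$ is a two-sided ideal of $(\calC, \ast)$. The mapping $\lambda$ has kernel $\calH$ and image $\Ncal$.
\end{proposition}
\begin{proof}
The space $\calH$ is the closed span of the elements $f \otimes g$ with $f \in (\bar z)$ or $g \in (z)$. By (\ref{E:sep}) and associativity, $\F \star (\bar z) \subset (\bar z)$ and $(z) \star \F \subset (z)$. Hence $\lambda(\calH) = 0$. For the same reason, the product (\ref{E:ast}) vanishes if $g_1 \in (z)$ or $f_2 \in (\bar z)$. It lies in $\calH$ if $f_1 \in (\bar z)$ or $g_2 \in (z)$. So $\calH$ is a two-sided ideal.

In view of (\ref{E:basis}), it remains to show that the classes
\begin{equation}\label{E:classes}
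Q_\beta(z, 0)\, P_\alpha(0, \bar w)
\end{equation}
of the elements $Q_\beta \otimes P_\alpha$ form a basis of $\calC / \calH = \C[[\nu, z, \bar w]]$. Indeed, the continuous mapping $\calC / \calH \to \U$ induced by $\lambda$ then takes a basis of $\calC / \calH$ to a basis of $\Ncal$, and so is a bijection onto $\Ncal$.

Since $p_k \in (\bar z)$, the operator $p_k + \nu \p_k$ maps $(\nu, \bar z)^r$ to $(\nu, \bar z)^{r+1}$. Thus $P_\alpha \in (\nu, \bar z)^{|\alpha|}$ by (\ref{E:pq}), and likewise $Q_\beta \in (\nu, z)^{|\beta|}$. Therefore every series in the classes (\ref{E:classes}) converges. Modulo $\nu$ the star product is the commutative one, so these classes reduce to the ordinary monomials in the $2m$ series
\[
q_k(z, 0) \big|_{\nu = 0} = \sum_j \kappa_{jk} z^j + \ldots, \qquad p_k(0, \bar w) \big|_{\nu = 0} = \sum_j \kappa_{kj} \bar w^j + \ldots,
\]
where the dots stand for terms of degree at least two. The matrix $(\kappa_{jk})$ is invertible. By the formal inverse function theorem, each element of $\C[[z, \bar w]]$ has a unique expansion in these monomials. Proceeding order by order in $\nu$, we get a unique expansion of each element of $\C[[\nu, z, \bar w]]$ in the classes (\ref{E:classes}).
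\end{proof}

\section{The algebra of distributions}\label{S:algd}

By Proposition \ref{P:lambda}, the rule
\[
\lambda(F_1) \bullet \lambda(F_2) := \lambda(F_1 \ast F_2)
\]
defines an associative product on $\Ncal$. This is the product introduced in~\cite{Kar}. Since $\ast$ and $\lambda$ are continuous, (\ref{E:basis}) shows that series in the basis $\{E_{\alpha\beta}\}$ can be multiplied term by term. Formulas (\ref{E:lambda}) and (\ref{E:basis}) give $(P_\alpha \star Q_{\beta'})(\x) = \langle E_{\alpha\beta'}, 1 \rangle$, so (\ref{E:ast}) becomes the multiplication table
\begin{equation}\label{E:table}
E_{\alpha\beta} \bullet E_{\alpha'\beta'} = \langle E_{\alpha\beta'}, 1 \rangle \, E_{\alpha'\beta}.
\end{equation}
In particular, the functional $u \mapsto \langle u, 1 \rangle$ is a trace on $(\Ncal, \bullet)$.

\begin{theorem}\label{T:main}
Let $\star$ be a star product with separation of variables on a pseudo-K\"ahler manifold $M$ and let $\x \in M$. For all $l \geq 1$, $u_1, \ldots, u_l \in \Ncal$, and $h \in \F$,
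\begin{equation}\label{E:main}
\langle u_1 \bullet \ldots \bullet u_l, h \rangle = \big\langle (u_1 \otimes \ldots \otimes u_l) \circ \exp G^{(l)},\, h(z_l, \bar z_1) \big\rangle.
\end{equation}
The case $h = 1$ is the trace formula (\ref{E:trace}).
\end{theorem}
\begin{proof}
Expand each $u_i$ in the basis $\{E_{\alpha\beta}\}$. Both sides of (\ref{E:main}) can be computed term by term, the right-hand side by Lemma \ref{L:exp} applied on~$M^l$. We may therefore assume that $u_i = E_{\alpha_i \beta_i}$ for some multi-indices $\alpha_i, \beta_i$. By (\ref{E:table}), the left-hand side equals
\begin{equation}\label{E:product}
\langle E_{\alpha_1 \beta_2}, 1 \rangle \cdots \langle E_{\alpha_{l-1} \beta_l}, 1 \rangle \, \langle E_{\alpha_l \beta_1}, h \rangle.
\end{equation}
By (\ref{E:tensor}), Lemma \ref{L:exp}, and (\ref{E:calabi}),
\[
(u_1 \otimes \ldots \otimes u_l) \circ \exp G^{(l)} = (\delta_{\alpha_1 \beta_1} \otimes \ldots \otimes \delta_{\alpha_l \beta_l}) \circ \exp \sum_{i=1}^l D(z_i, \bar z_{i+1}).
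\]
According to (\ref{E:deltaexp}), the right-hand side of (\ref{E:main}) is thus the value at the origin of
\[
\prod_{i=1}^l (\nu \p_{z_i})^{\alpha_i} (\nu \p_{\bar z_i})^{\beta_i} \Big( e^{D(z_1, \bar z_2)} \cdots e^{D(z_{l-1}, \bar z_l)} \cdot (e^D h)(z_l, \bar z_1) \Big).
\]
Each of the groups of variables $z_1, \bar z_1, \ldots, z_l, \bar z_l$ occurs in exactly one of the $l$ factors in the parentheses. Hence the factors are differentiated separately, and the value at the origin is (\ref{E:product}).
\end{proof}

\noindent {\it Remark.} Taking $u_i = \delta_{\alpha_i \beta_i}$ and $h = 1$ in (\ref{E:main}), we find that
\[
\prod_{i=1}^l (\nu \p_{z_i})^{\alpha_i} (\nu \p_{\bar z_i})^{\beta_i} \exp G^{(l)} \Big|_{z = \bar z = 0} = \langle \delta_{\alpha_1 \beta_1} \bullet \ldots \bullet \delta_{\alpha_l \beta_l}, 1 \rangle.
\]
This recovers the conclusion of \cite{Kar} that the algebra $(\Ncal, \bullet)$ determines the whole jet of $\exp G^{(l)}$ for every $l$.

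\end{document}
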